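\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}(2;\C)}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\rk}{rk}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} {\itshape #2}\par\noindent}

\title{On the $\del\delbar$-Lemma and topology in low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an inequality between the Aeppli cohomology and the fundamental group of a compact complex manifold. It implies that manifolds satisfying the $\del\delbar$-Lemma and K\"ahler manifolds realize exactly the same Malcev completions. In contrast, in every dimension $n\geq3$, $n\neq 4$, we construct manifolds satisfying the $\del\delbar$-Lemma with $b_2=0$ and Stein universal cover.
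\end{abstract}

\maketitle

\section*{Introduction}

A compact complex manifold satisfying the $\del\delbar$-Lemma is formal, and its cohomology has a Hodge decomposition, \cite{dgms}. By a theorem of D. Angella and A. Tomassini, \cite{at}, the $\del\delbar$-Lemma is a numerical condition: it is equivalent to $h^k_{BC}+h^k_A=2b_k$ for all $k$. No positivity appears in this condition. It is therefore natural to ask which topological consequences of the \emph{positivity} of a K\"ahler form survive under the $\del\delbar$-Lemma alone.

In degree one, formality makes the Malcev Lie algebra of the fundamental group quadratically presented. K\"ahler groups obey further restrictions, found by F. Campana, \cite{campana}, and by J. Carlson and D. Toledo, \cite{ct}. For instance, the Heisenberg algebras of dimensions $5$ and $7$ are quadratic, but they do not come from K\"ahler groups. In degree two, the K\"ahler class gives $b_2>0$. This can fail for threefolds: general Clemens manifolds satisfy the $\del\delbar$-Lemma by a theorem of R. Friedman, \cite{friedman}. Their products give examples with $b_2=0$ in the dimensions divisible by $3$.

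\medskip

We show that the two degrees behave in opposite ways. Every restriction on the Malcev completion of a K\"ahler group survives, and it does so because of a single numerical equality.

\smallskip
\noindent{\bfseries Theorem} (see Theorems \ref{thm:ineq}, \ref{thm:groups} and \ref{thm:b2}){\bfseries.}
{\itshape
\begin{enumerate}
\item[(a)] Let $X$ be a compact complex manifold with $h^1_{BC}=h^1_A$, for example one satisfying the $\del\delbar$-Lemma. There are a compact K\"ahler manifold $Y$ and a surjection $\pi_1(X)\to\pi_1(Y)$ inducing an isomorphism of Malcev completions. In particular, a residually torsion-free nilpotent group is the fundamental group of a compact complex manifold satisfying the $\del\delbar$-Lemma if and only if it is a K\"ahler group.
\item[(b)] For every $n\geq3$, $n\neq4$, there is a compact complex manifold of dimension $n$ which satisfies the $\del\delbar$-Lemma, has $b_1=b_2=0$, and has Stein universal cover. For $n=3$ it can be chosen with the rational cohomology of $S^3\times S^3$.
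\end{enumerate}}
\smallskip

Part (a) yields a numerical K\"ahler criterion, valid in all dimensions, for manifolds whose fundamental group is residually torsion-free nilpotent and large, see Corollary \ref{cor:kahler}.

The choice of $Y$ is the one made by Campana, \cite{campana}, who showed that the Malcev completion of a K\"ahler manifold is carried by its Albanese image. There, pull-back is injective in cohomology thanks to the K\"ahler form. Here this is replaced by the maximum principle and by an estimate in Aeppli cohomology. F. Catanese's characterization of complex tori, \cite{catanese}, is an earlier use of the Albanese map without a K\"ahler metric. Part (b) combines two known ways of removing cohomology classes: finite quotients, as in \cite{astt}, and hyperbolic monodromy, as for the solvmanifolds in \cite{kasuya}. We apply them over quotients of $\SL$, where no $(1,1)$-class comes from the base.

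The main open problem on positivity in this setting is D. Popovici's conjecture, \cite[\S6]{popovici}, that the $\del\delbar$-Lemma implies the existence of a balanced metric. We do not settle it.

\section{Preliminaries and notations}\label{sec:prel}

All manifolds are connected. For a compact complex manifold $X$, set
$$ H^{\bullet,\bullet}_{BC}(X):=\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}\;,\qquad
H^{\bullet,\bullet}_{A}(X):=\frac{\ker\del\delbar}{\imm\del+\imm\delbar}\;. $$
We write $H^k_\sharp$ for the part of total degree $k$, and $h^k_\sharp$ for its dimension. The $\del\delbar$-Lemma means that $H^\bullet_{BC}(X)\to H^\bullet_{dR}(X;\C)$ is injective. It implies $h^k_{BC}=b_k=h^k_A$. It holds if and only if the Fr\"olicher spectral sequence degenerates at $E_1$ and the Hodge filtration defines a pure Hodge structure of weight $k$ on each $H^k_{dR}$, \cite[5.21]{dgms}.

\medskip

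Pluriharmonic functions on $X$ are constant. Hence $H^1_{BC}(X)\to H^1_{dR}(X;\C)$ is injective. Moreover, the sequence
\begin{equation}\label{eq:exact}
0\to H^1_{dR}(X;\C)\to H^1_A(X)\stackrel{\de}{\to}H^2_{BC}(X)\to H^2_{dR}(X;\C)
\end{equation}
is exact. Indeed, if $\del u+\delbar v$ is closed, then $u-v$ is constant, so the form is exact. If $\de\theta=\del\delbar u$, then $\theta-\delbar u$ is closed. Finally, the pure-type components of $\de\theta$ are closed exactly when those of $\theta$ are $\del\delbar$-closed. In particular,
\begin{equation}\label{eq:chain}
h^1_{BC}\;\leq\; b_1\;\leq\; h^1_A\;.
\end{equation}

By Hironaka's theorems, a meromorphic map between compact complex manifolds becomes holomorphic after finitely many blow-ups with smooth centres. Such a blow-up does not change $\pi_1$. It does not change $h^1_A$ either: it adds to $H^{p,q}_A$ the groups $H_A^{p-i,q-i}$ of the centre, for $i\geq1$ less than the codimension, \cite{stelzig}. We also use that a compact complex manifold with a projective morphism to a compact K\"ahler manifold is K\"ahler. This applies in particular to finite morphisms.

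\medskip

For a group $G$, put $G_1:=G$, and let $G_{k+1}$ consist of the elements having a positive power in $[G,G_k]$. Then $G/G_k$ is the largest torsion-free nilpotent quotient of $G$ of class less than $k$. These quotients determine the Malcev completion. The group is \emph{residually torsion-free nilpotent} if $\bigcap_kG_k=\{1\}$. Examples are torsion-free nilpotent groups, free groups, orientable surface groups, and all subgroups of right-angled Artin groups.

If $G\to\Pi$ is surjective with kernel $N$, there is an exact sequence, \cite{stallings},
\begin{equation}\label{eq:five}
H_2(G;\Q)\to H_2(\Pi;\Q)\to \frac{N}{[G,N]}\otimes\Q\to H_1(G;\Q)\to H_1(\Pi;\Q)\to0\;.
\end{equation}

\medskip

Lastly, let $\Gamma\subset\SL$ be a cocompact lattice. By a theorem of D. Akhiezer, \cite{akhiezer}, the natural map
\begin{equation}\label{eq:akhiezer}
H^q(\Gamma;\C)\;\to\; H^q\bigl(\Gamma;\OO(\SL)\bigr)=H^q(\Gamma\backslash\SL;\OO)
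\end{equation}
is an isomorphism for every $q$. In particular, right translations act trivially on the target. (The map is injective, because averaging over right translations by $\mathrm{SU}(2)$ retracts $\OO(\SL)$ onto the constants. Akhiezer's theorem gives equality of dimensions.)

\section{Proof of Theorems \ref{thm:ineq}, \ref{thm:groups} and \ref{thm:b2}}\label{sec:main}

A \emph{K\"ahler quotient} of $X$ will mean a dominant meromorphic map $f\colon X\dashrightarrow Y$ onto a compact K\"ahler manifold, whose resolution has connected fibres. Such a resolution is a fibre bundle over a Zariski-open subset of $Y$. Hence $f$ induces a surjection $\pi_1(X)\to\pi_1(Y)$. Aeppli cohomology bounds the coinvariants of its kernel.

\begin{thm}\label{thm:ineq}
Let $f\colon X\dashrightarrow Y$ be a K\"ahler quotient of a compact complex manifold. Let $G:=\pi_1(X)$ and $N:=\ker\left(G\to\pi_1(Y)\right)$. Then
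\begin{equation}\label{eq:main}
h^1_A(X)\;\geq\; b_1(Y)+\rk\frac{N}{[G,N]}\;.
\end{equation}
\end{thm}

\begin{proof}
By Section \ref{sec:prel}, we may assume that $f$ is holomorphic.

\claim{1}{The map $f^*\colon H^2_{BC}(Y)\to H^2_{BC}(X)$ is injective.}
In bidegrees $(2,0)$ and $(0,2)$, Bott-Chern classes are forms, and $f$ is generically a submersion. So let $\alpha$ be a closed $(1,1)$-form on $Y$ with $f^*\alpha=\del\delbar\varphi$. On a ball $U\subset Y$, write $\alpha=\del\delbar u$. The function $\varphi-u\circ f$ is pluriharmonic on $f^{-1}(U)$. By the maximum principle it is constant on each fibre, since the fibres are compact connected analytic sets.

Thus $\varphi=\psi\circ f$ for a function $\psi$ on $Y$, which is continuous because $f$ is proper and surjective. Local sections of $f$ show that $\psi-u$ is pluriharmonic outside the critical values. These form a proper analytic subset, which is removable for continuous pluriharmonic functions. Hence $\psi$ is smooth and $\alpha=\del\delbar\psi$.

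\claim{2}{The cokernel of $H_2(X;\Q)\to H_2(Y;\Q)$ has dimension at most $h^1_A(X)-b_1(X)$.}
This dimension equals that of the kernel of $f^*$ on $H^2_{dR}(Y;\C)$. As $Y$ is K\"ahler, $H^2_{dR}(Y;\C)=H^2_{BC}(Y)$. By Claim 1, the kernel embeds in the kernel of $H^2_{BC}(X)\to H^2_{dR}(X;\C)$. By \eqref{eq:exact}, the latter has dimension $h^1_A(X)-b_1(X)$.

\smallskip
Put $\Pi:=\pi_1(Y)$. The map $H_2(Y;\Q)\to H_2(\Pi;\Q)$ is onto, and $H_2(X;\Q)\to H_2(\Pi;\Q)$ factors through $H_2(G;\Q)$. So the bound of Claim 2 also holds for the cokernel of $H_2(G;\Q)\to H_2(\Pi;\Q)$. Now \eqref{eq:five} gives
$$ \rk\frac{N}{[G,N]}\;\leq\;\bigl(h^1_A(X)-b_1(X)\bigr)+\bigl(b_1(X)-b_1(Y)\bigr)\;.\qedhere $$
\end{proof}

\begin{ex}
The Iwasawa manifold is an elliptic bundle over a $2$-dimensional complex torus $Y$, and $N\simeq\Z^2$ is central. It has $h^1_A=6$, see \cite[Table 1]{at}. So \eqref{eq:main} is the equality $6=4+2$.
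\end{ex}

We now apply the inequality to the Albanese map.

\begin{thm}\label{thm:groups}
Let $X$ be a compact complex manifold with $h^1_{BC}=h^1_A$. Then $X$ has a K\"ahler quotient $Y$ such that the surjection $G:=\pi_1(X)\to\Pi:=\pi_1(Y)$ induces isomorphisms
$$ G/G_k\;\stackrel{\simeq}{\to}\;\Pi/\Pi_k\qquad\text{for every }k\;. $$
If $G$ is residually torsion-free nilpotent, then $G\simeq\Pi$.
\end{thm}

\begin{proof}
By \eqref{eq:chain}, we have $H^1_{dR}(X;\C)=H^{1,0}_{BC}(X)\oplus H^{0,1}_{BC}(X)$. So the periods of the closed holomorphic $1$-forms form a lattice. Integration gives a holomorphic map $\mathrm{alb}\colon X\to A$ to a compact complex torus, which is an isomorphism on $H^1_{dR}$.

Let $X\to Y_0\to A$ be its Stein factorization, and let $Y\to Y_0$ be a resolution by blow-ups. Then $Y\to A$ is projective, so $Y$ is K\"ahler and $X\dashrightarrow Y$ is a K\"ahler quotient. The map $H^1_{dR}(Y;\C)\to H^1_{dR}(X;\C)$ is injective because $G\to\Pi$ is onto. It is surjective because $\mathrm{alb}$ factors through $Y$. Therefore $b_1(Y)=b_1(X)=h^1_A(X)$.

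By Theorem \ref{thm:ineq}, the group $N/[G,N]$ is torsion. If $N\subseteq G_k$, every element of $N$ then has a positive power in $[G,G_k]$, so $N\subseteq G_{k+1}$. By induction $N\subseteq\bigcap_kG_k$, which proves both assertions.
\end{proof}

Compact K\"ahler manifolds satisfy the $\del\delbar$-Lemma, so part (a) of the Theorem in the Introduction follows.

\begin{ex}
Let $G$ be a lattice in the real Heisenberg group of dimension $2k+1$, with $k\in\{2,3\}$. Its Malcev algebra is quadratically presented. The kernel of $\wedge^2H^1(G)\to H^2(G)$ is spanned by a symplectic form, which has type $(1,1)$ for a suitable Hodge structure on $H^1(G)$. So $G$ passes the tests in degree one given by formality and by the Hodge decomposition. However, $G$ is not a K\"ahler group, \cite{ct}. Hence every compact complex manifold with fundamental group $G$ has $h^1_A>h^1_{BC}$, and none satisfies the $\del\delbar$-Lemma.
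\end{ex}

\begin{rem}
In Theorem \ref{thm:groups}, consider an irreducible component of $\mathrm{Hom}(G,\mathrm{GL}(r;\C))$ through the trivial representation. Every representation in it factors through $\Pi$. To see this, let $(R,\mathfrak m)$ be the local ring at the trivial representation. Over $R/\mathfrak m^k$, the universal representation has torsion-free nilpotent image, so it kills $N$. Since $\bigcap_k\mathfrak m^k=0$, it kills $N$ near the trivial representation, hence on the whole component.
\end{rem}

When the fundamental group sees the whole manifold, Theorem \ref{thm:groups} becomes a statement about the complex structure.

\begin{cor}\label{cor:kahler}
Let $X$ be a compact complex manifold of dimension $n$ whose fundamental group $G$ is residually torsion-free nilpotent.
\begin{enumerate}
\item[(i)] Suppose that $H^{2n}(G;\Q)\to H^{2n}(X;\Q)$ is non-zero, as happens when $X$ is aspherical. Then $h^1_{BC}=h^1_A$ if and only if $X$ satisfies the $\del\delbar$-Lemma, if and only if $X$ is bimeromorphic to a K\"ahler manifold.
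\item[(ii)] Suppose that the universal cover of $X$ contains no compact analytic subset of positive dimension. Then $X$ is K\"ahler if and only if $h^1_{BC}=h^1_A$.
\end{enumerate}
\end{cor}

\begin{proof}
Manifolds bimeromorphic to K\"ahler ones satisfy the $\del\delbar$-Lemma, \cite{dgms}, and so have $h^1_{BC}=h^1_A$. Conversely, assume this equality. Let $f\colon X'\to Y$ resolve the K\"ahler quotient constructed above. Then $\pi_1(X)=\pi_1(X')\simeq\pi_1(Y)$.

In case (i), the non-zero map $H^{2n}(G;\Q)\to H^{2n}(X';\Q)$ factors through $H^{2n}(Y;\Q)$. So $\dim Y=n$, and $f$ is bimeromorphic because its fibres are connected.

In case (ii), it suffices to show that $\mathrm{alb}$ is finite. Let $Z$ be an irreducible component of a fibre. Choose an irreducible analytic set $Z'\subseteq X'$ mapping onto $Z$, and a K\"ahler resolution $W\to f(Z')$. Choose also a resolution $Z''\to Z'$ on which $f$ lifts to a holomorphic map $Z''\to W$.

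The composition $W\to Y\to A$ is constant, so $W\to Y$ is zero on $H_1(\,\cdot\,;\Q)$. The induced map of Malcev algebras therefore vanishes on the graded pieces of the lower central series. By \cite{hain}, it is a morphism of mixed Hodge structures, with the lower central series as weight filtration. By strictness it is zero.

As $\pi_1(Y)$ is residually torsion-free nilpotent, $\pi_1(W)\to\pi_1(Y)$ is trivial. Hence $\pi_1(Z'')\to\pi_1(X)$ is trivial, and $Z''\to X$ lifts to the universal cover. The lift is constant by hypothesis, so $Z$ is a point.
\end{proof}

\medskip

For general fundamental groups, part (ii) fails in the strongest way: there need not be any cohomology in degree two.

\begin{thm}\label{thm:b2}
For every $n\geq3$, $n\neq4$, there is a compact complex manifold of dimension $n$ which satisfies the $\del\delbar$-Lemma, has $b_1=b_2=0$, and has Stein universal cover. For $n=3$ and $n=5$, it can be chosen with the rational cohomology of $S^3\times S^3$ and of $S^3\times S^3\times S^4$, respectively.
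\end{thm}

\begin{proof}
We construct manifolds $X_m$ of dimension $3+2m$, for $m\in\{0,1,2\}$, and then take products. Let $\zeta:=e^{2\pi \mathrm{i}/3}$ and $E:=\C/\Z[\zeta]$. For $t_1,t_2\in\Z[\zeta]$, consider the automorphisms of $E^2$
$$ A_j:=\begin{pmatrix}t_j&-1\\1&0\end{pmatrix}\;,\qquad S:=\begin{pmatrix}0&1\\1&0\end{pmatrix}\;. $$
They satisfy $SA_jS=A_j^{-1}$. For $|t_j|>2$, the eigenvalues of $A_j$ are $\alpha_j^{\pm1}$ with $|\alpha_j|>1$.

\claim{1}{One can choose $t_1,t_2$ so that none of the numbers $\alpha_1^{e_1}\bar\alpha_1^{e_2}\alpha_2^{e_3}\bar\alpha_2^{e_4}$, for $e\in\{-1,0,1\}^4\setminus\{0\}$, is a root of unity.}
These numbers have degree at most $32$ over $\Q$. Let $\mu$ be the finite set of roots of unity of degree at most $32$, and put $u_j:=\alpha_j/\bar\alpha_j$. We have $\alpha_j/t_j\to1$ as $|t_j|\to\infty$, and large elements of $\Z[\zeta]$ have dense arguments. So we can first arrange $u_1\notin\mu$, and then
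$$ u_2\notin\mu\cup u_1\mu\cup u_1^{-1}\mu\;,\qquad |\alpha_2|>|\alpha_1|^2\;. $$
If one of the numbers has modulus $1$, the last inequality forces $e_3+e_4=e_1+e_2=0$. The number is then $u_1^{e_1}u_2^{e_3}$, which is not in $\mu$. This proves the claim.

\smallskip
Denote by $\mathcal W$ the finite set of numbers in Claim 1. It is stable under inversion.

There is a closed orientable hyperbolic $3$-manifold with $b_1=0$ which has a double cover fibring over the circle, see \cite{bw}. One obtains it from two twisted interval bundles over a non-orientable surface. They are glued by a sufficiently complicated map which makes their two Lagrangian subspaces in the homology of the boundary transverse.

Lift its fundamental group to a torsion-free lattice $\Gamma_0\subset\SL$. Let $\Gamma_0'\subset\Gamma_0$ correspond to the double cover. Since $b_1(\Gamma_0)=0$, the deck involution acts by $-1$ on $H^1(\Gamma_0';\C)$. So the kernel of the fibration class $\Gamma_0'\to\Z$ is normal in $\Gamma_0$, and we get a surjection
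$$ \phi\colon\Gamma_0\to\langle a,s\mid s^2=1,\ sas=a^{-1}\rangle\;,\qquad \Gamma_0'=\phi^{-1}\langle a\rangle\;. $$
For a prime $\ell$, put $\Gamma:=\phi^{-1}\langle a^\ell,s\rangle$ and $\Gamma':=\phi^{-1}\langle a^\ell\rangle$. Let $B_0'$, $B$, $B'$ be the quotients of $\SL$ on the left by $\Gamma_0'$, $\Gamma$, $\Gamma'$. For $z,w\in\C^*$, let $L_z\to B_0'$ and $L'_w\to B'$ be the flat holomorphic line bundles given by $a\mapsto z$ and $a^\ell\mapsto w$.

\claim{2}{For every large prime $\ell$, one has $b_1(\Gamma)=0$, and $H^\bullet(B';L'_w)=0$ for all $w\in\mathcal W$.}
By Grauert's semicontinuity theorem, $\Sigma:=\{z: H^\bullet(B_0';L_z)\neq0\}$ is a closed analytic subset of $\C^*$. Let $z$ be a root of unity. Applying \eqref{eq:akhiezer} to a cyclic cover identifies $H^\bullet(B_0';L_z)$ with the cohomology of $\Gamma_0'$ twisted by $a\mapsto z$. By the Wang sequence of the fibration, this vanishes for all but finitely many $z$. So $\Sigma\neq\C^*$, and $\Sigma$ is discrete. Hence some neighbourhood of the unit circle meets $\Sigma$ only in a finite subset $\Sigma_0$ of the circle itself.

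Since $B'\to B_0'$ is a cyclic cover of degree $\ell$,
$$ H^\bullet(B';L'_w)\;=\;\bigoplus_{z^\ell=w}H^\bullet(B_0';L_z)\;. $$
Let $w\in\mathcal W$. If $|w|\neq1$, then for large $\ell$ its $\ell$-th roots lie in the above neighbourhood and off the circle, so they avoid $\Sigma$. If $|w|=1$, each $z\in\Sigma_0$ satisfies $z^\ell=w$ for at most one $\ell$, because $w$ is not a root of unity. This gives the vanishing.

For a large prime $\ell$, the only $\ell$-th root of unity in $\Sigma_0$ is $1$. Taking $w=1$ and using \eqref{eq:akhiezer}, we see that the restriction $H^1(\Gamma_0';\C)\to H^1(\Gamma';\C)$ is an isomorphism. An element of $\Gamma\setminus\Gamma'$ therefore acts by $-1$ on $H^1(\Gamma';\C)$. Hence $b_1(\Gamma)=0$, which proves the claim.

\smallskip
Fix such a prime $\ell$. By Poincar\'e duality, $H^r(\Gamma;\C)$ is $\C$ for $r\in\{0,3\}$ and zero otherwise. Let $K\subset\SL$ be the binary tetrahedral group. It acts irreducibly on $\mathfrak g:=\mathfrak{sl}(2;\C)$, and it has a character $\chi$ of order $3$.

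Put $T:=(E^2)^m$. Let $\Gamma$ act on $T$ through $a^\ell\mapsto\bigoplus_{j\leq m}A_j$ and $s\mapsto\bigoplus_{j\le m}S$. Define
$$ X_m\;:=\;\bigl(\SL\times T\bigr)/(\Gamma\times K)\;,\qquad (\gamma,k)\cdot(g,x):=\bigl(\gamma gk^{-1},\,\chi(k)\gamma x\bigr)\;. $$
The action is free, because $\Gamma$ is torsion-free and $K$ is finite. So $X_m$ is a compact complex manifold. Its universal cover is the Stein manifold $\SL\times\C^{2m}$.

Let $\nu$ be the bi-invariant holomorphic volume form on $\SL$. Let $\sigma_j$ be the constant holomorphic $2$-form on the $j$-th factor $E^2$, and write $\sigma_I:=\bigwedge_{j\in I}\sigma_j$ for $I\subseteq\{1,\dots,m\}$. The form $\sigma_I\wedge\bar\sigma_J$ is fixed by $a^\ell$. It is multiplied by $(-1)^{|I|+|J|}$ under $s$, and by $\zeta^{2(|I|-|J|)}$ under the scalar $\zeta$. So the closed pure-type forms
\begin{equation}\label{eq:basis}
\nu^{\,\varepsilon}\wedge\bar\nu^{\,\varepsilon'}\wedge\sigma_I\wedge\bar\sigma_J\;,\qquad \varepsilon,\varepsilon'\in\{0,1\}\;,\quad |I|=|J|\;,
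\end{equation}
descend to $X_m$.

\claim{3}{The dimension of $H^{p,q}_{\delbar}(X_m)$ is at most the number of forms of type $(p,q)$ in \eqref{eq:basis}.}
Consider the flat torus bundle $\pi\colon\hat X:=\Gamma\backslash(\SL\times T)\to B$. Then $H^{p,q}_{\delbar}(X_m)=H^{p,q}_{\delbar}(\hat X)^K$. Let $\mathcal H^{b,c}$ be the flat holomorphic bundle on $B$ with fibre $H^{b,c}(T)$. We have
$$ \Omega^1_{\hat X}=\pi^*\bigl((\OO_B\otimes\mathfrak g^*)\oplus\mathcal H^{1,0}\bigr)\;,\qquad R^c\pi_*\OO_{\hat X}=\mathcal H^{0,c}\;. $$
The Leray spectral sequence is $K$-equivariant. So it is enough to compute the $K$-invariants of
$$ \bigoplus_{b,c}\ \wedge^{p-b}\mathfrak g^*\otimes H^{q-c}(B;\mathcal H^{b,c})\;. $$

The element $a^\ell$ acts semisimply on $H^{b,c}(T)$. By Claim 1, its fixed space is spanned by the forms $\sigma_I\wedge\bar\sigma_J$, and its other eigenvalues lie in $\mathcal W$. The sum of the other eigenspaces defines a direct summand of $\mathcal H^{b,c}$. On the double cover $B'$, this summand splits into line bundles $L'_w$ with $w\in\mathcal W$. By Claim 2, it has no cohomology.

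The line spanned by $\sigma_I\wedge\bar\sigma_J$ becomes trivial on $B'$. Its cohomology is therefore a summand of $H^\bullet(B';\OO)$, on which right translations act trivially. So $K$ acts on this cohomology by a character, which is trivial exactly when $|I|\equiv|J|\pmod 3$.

The $K$-modules $\mathfrak g^*$ and $\wedge^2\mathfrak g^*$ are irreducible of dimension $3$. Invariants thus occur only if $p-b\in\{0,3\}$ and $|I|\equiv|J|\pmod3$. As $m\leq2$, this forces $|I|=|J|$. The line bundle is then trivial on $B$. By \eqref{eq:akhiezer}, its cohomology is $\C$ in degrees $0$ and $3$, and zero otherwise. The surviving terms correspond exactly to the forms \eqref{eq:basis}, which proves the claim.

\smallskip
The pairing $\int_{X_m}\alpha\wedge\beta$ is non-degenerate on the span of \eqref{eq:basis}: each form pairs non-trivially only with the one having complementary indices. So these forms are independent in de Rham cohomology. By Claim 3 and the Fr\"olicher inequality, they are a basis, the bounds in Claim 3 are equalities, and $E_1=E_\infty$. Counting dimensions, $F^pH^k_{dR}$ is spanned by the basis forms of degree $k$ and holomorphic degree at least $p$. Hence each $H^k_{dR}$ is pure of weight $k$, and $X_m$ satisfies the $\del\delbar$-Lemma.

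No form in \eqref{eq:basis} has degree $1$ or $2$. For $m=0$ and $m=1$ we get the cohomology of $S^3\times S^3$ and of $S^3\times S^3\times S^4$. By the K\"unneth formulae, products of the $X_m$ again satisfy the $\del\delbar$-Lemma and have $b_1=b_2=0$. Their universal covers are Stein. Finally, every $n\geq3$ other than $4$ is a sum of terms equal to $3$, $5$ or $7$.
\end{proof}

\begin{rem}
The threefold $X_0$ has total Betti number $4$, which is the least possible under the $\del\delbar$-Lemma in dimension $3$. Indeed, the total is even. A rational homology sphere satisfying the $\del\delbar$-Lemma would have $\chi(\OO)=1$, whereas Riemann-Roch gives $\chi(\OO)=c_1c_2/24=0$.
\end{rem}

\begin{rem}
The hypothesis on $G$ in the last assertion of Theorem \ref{thm:groups}, and in Corollary \ref{cor:kahler}(ii), cannot be weakened to a virtual one. By \cite{agol,hw}, the group $\pi_1(X_0)=\Gamma\times K$ has a finite-index subgroup $\Gamma''\subseteq\Gamma$ which embeds in a right-angled Artin group. But $\Gamma''$ is an infinite closed $3$-manifold group, so it is not K\"ahler, \cite{ds}. By Theorem \ref{thm:groups}, no compact complex manifold with fundamental group $\Gamma''$ satisfies the $\del\delbar$-Lemma. Thus, unlike K\"ahler groups, the fundamental groups of manifolds satisfying the $\del\delbar$-Lemma do not form a class closed under passing to finite-index subgroups.
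\end{rem}

Curves and surfaces satisfying the $\del\delbar$-Lemma are K\"ahler, so they have $b_2>0$. Theorem \ref{thm:b2} therefore leaves exactly one dimension undecided: is there a compact complex fourfold with $b_2=0$ satisfying the $\del\delbar$-Lemma?

\end{document}
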